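\documentclass[pra,12pt,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}

\title{Asymmetric periodic orbits of Hamiltonian mappings \\ with circle packing phase spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kicked linear top of Scott, Holmes and Milburn is a reversible piecewise rotation of the sphere. It was conjectured that, for almost all parameters, all of its periodic orbits are symmetric. We prove that this is false. For every sufficiently weak kick $\mu$, and every rotation angle at distance at least $\mu$ from $\pi\mathbb{Z}$, there are at least $a/\mu$ asymmetric stable periodic orbits, and their islands cover an area of at least $a$. Here $a>0$ is an absolute constant. For the corresponding planar map, asymmetric islands have positive lower density at every irrational angle.
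\end{abstract}

\maketitle

\section{Introduction}\label{sectionI}

An invertible piecewise isometry cuts its phase space into pieces and rearranges them rigidly. Familiar examples are the overflow map of a digital filter \cite{chua} and the elliptic sawtooth standard map \cite{ashwin}. Scott, Holmes and Milburn \cite{shm} derived three further examples from kicked Hamiltonians, on the plane, the hyperbolic plane and the sphere. Their stable periodic orbits are surrounded by islands (the `resonances' of \cite{shm}), which are usually circular and appear to pack the phase space.

These maps are reversible, so periodic orbits can be located by searching along symmetry lines \cite{lamb}. It was conjectured in \cite{shm,sm,scott} that this search misses nothing. The first evidence was an enumeration of all periods up to 40. Scott \cite{scott} then computed over 22 billion symmetric islands of the spherical map at one parameter value, and found that they appear to be dense. Density would leave no room for any other island.

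Later rigorous work on the planar map has treated orbits which shadow a rational rotation. Goetz and Quas \cite{gq} constructed infinitely many of them. Cheung, Goetz and Quas \cite{cgq} obtained the asymptotic density $3\log2-\pi^2/8$ for a family of such islands. For the torus map near a quarter turn, Lowenstein and Vivaldi \cite{lv} constructed infinitely many symmetric cycles by means of a return map. We know of no earlier proof or disproof of the symmetry conjecture.

We disprove it in all three geometries. On the sphere it fails at every point of a parameter region with nonempty interior, and the area missed by the symmetric islands is bounded below uniformly in this region.

The proof uses a return map near a rational rotation, as in \cite{lv}. Its building blocks are Christoffel words, which code the `first order' orbits of \cite{shm}, and the classical invariance of the commutator under a change of basis in a free group \cite{mks,kr}. The new point is that the return map converges, uniformly in the rational number, to a sawtooth map with \emph{more} reversing symmetries than the original. An orbit which is symmetric only under an extra symmetry gives rise to asymmetric orbits of the original map.

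Section \ref{sectionII} describes the map and states the results. Section \ref{sectionIII} contains the proofs, and section \ref{sectionIV} discusses what remains open.

\section{The map}\label{sectionII}

Let $R_j(t)$ be the rotation through $t$ about the coordinate vector $e_j$. The Hamiltonian
\begin{equation}
\omega J_3+\mu|J_1|\sum_{n=-\infty}^\infty\delta(t-n)
\end{equation}
generates the following map of the unit sphere:
\begin{equation}
F=R_3(\omega)\circ K,\qquad KJ=R_1(\mu\sgn J_1)J .
\end{equation}
An orbit $J^n=F^nJ^0$ is \emph{stable} if it avoids the great circle $D=\{J_1=0\}$. We put $s^n=\sgn J_1^n$. The \emph{island} of a stable periodic point is the set of points with the same sequence $s^n$.

With $M=\operatorname{diag}(-1,1,1)$ and $\tilde M=\operatorname{diag}(1,-1,1)$, the involutions
\begin{equation}
I_1=MK,\quad I_2=R_3(\omega)M,\quad \tilde I_1=\tilde MK,\quad \tilde I_2=R_3(\omega)\tilde M
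\end{equation}
satisfy $F=I_2I_1=\tilde I_2\tilde I_1$. Their fixed sets are the symmetry lines $S_1=D$, $S_2$, $\tilde S_1$ and $\tilde S_2$. Conjecture 1 of \cite{scott} asserts that, for almost all $(\mu,\omega)$, each stable periodic orbit meets $S_2\cup\tilde S_1\cup\tilde S_2$.

The half turn $P=R_3(\pi)$ commutes with $F$. Identifying $J$ with $PJ$, we obtain a map $G$ of the hemisphere $H=\{J_1>0\}$. It applies whichever of the rotations
\begin{equation}
A=R_3(\omega)R_1(\mu),\qquad B=PA=R_3(\omega-\pi)R_1(\mu)
\end{equation}
gives a point of $H$. The letters used form the \emph{code} of a stable orbit: the $n$th letter is $A$ if $s^{n+1}=s^n$, and $B$ otherwise. A sequence is \emph{reversible} if reading it backwards gives one of its shifts. The following observation is essentially the Proposition in section II of \cite{shm}.

\medskip\noindent{\bf Fact.} {\it A stable orbit which meets a symmetry line has a reversible code.}\medskip

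Indeed, if $J^0$ is fixed by one of the involutions $I$, then $J^{-n}=IJ^n$. For $I=\tilde I_1$ this gives $s^{-n}=s^n$. For $I=\tilde I_2$ it gives $J^{-n-1}=\tilde I_1J^n$, so $s^{-n-1}=s^n$. For $I=I_2$ it gives $J^{-n-1}=I_1J^n$, so $s^{-n-1}=-s^n$.

We call a stable periodic orbit, or its island, \emph{asymmetric} if its code is not reversible. An asymmetric island meets no symmetry line and no island of a symmetric orbit.

\medskip\noindent{\bf Theorem 1.} {\it There are absolute constants $\mu_0,a>0$ with the following property. If
\begin{equation}
0<\mu\le\mu_0,\qquad \operatorname{dist}(\omega,\pi\mathbb{Z})\ge\mu, \label{region}
\end{equation}
then $F$ has at least $a/\mu$ asymmetric stable periodic orbits with least periods between $a/\mu$ and $1/(a\mu)$. Each point of these orbits is the center of a disc of radius $a\mu$ contained in its island. The asymmetric islands have total area at least $a$.}\medskip

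Thus the conjecture is false, and throughout (\ref{region}) the symmetric islands are not dense. The region includes an initial segment of the diagonal $\mu=\omega$.

Up to the sign of $\omega$, the planar map of \cite{shm} is
\begin{equation}
f(z)=e^{i\omega}(z-i\sgn\re z).
\end{equation}
The hyperbolic map acts on $J_3^2-J_1^2-J_2^2=1$, $J_3>0$, and is obtained from $F$ by replacing $R_1$ with a boost in the $(J_2,J_3)$ plane. Codes are defined as before, and the Fact holds for both maps \cite{shm}.

\medskip\noindent{\bf Theorem 2.} {\it There is an absolute constant $a>0$ such that, for every irrational $\omega/\pi$, the union $E$ of the asymmetric islands of $f$ satisfies
\[
\liminf_{L\to\infty}\frac{\operatorname{area}(E\cap\{|z|\le L\})}{\pi L^2}\ge a .
\]
In particular, $f$ has infinitely many asymmetric stable periodic orbits.}

\medskip\noindent{\bf Corollary.} {\it For every irrational $\omega_0/\pi$ and every $m$, the hyperbolic map has at least $m$ asymmetric stable periodic orbits whenever $\mu>0$ and $|\omega-\omega_0|$ are sufficiently small.}\medskip

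Replacing $\omega$ by $\omega+\pi$ only interchanges $A$ and $B$, so we assume $0<\omega<\pi$ from now on.

\section{Construction of asymmetric orbits}\label{sectionIII}

\subsection{An orbit of the sawtooth map}

Let $l=(l_n)$ be an $N$-periodic sequence of integers, and consider
\begin{equation}
u_{n+1}+u_{n-1}-2\cos\theta\,u_n=l_n-l_{n-1}. \label{saw}
\end{equation}
A solution with all $|u_n|<1/2$ is an orbit of the sawtooth map. If $N\theta\notin2\pi\mathbb{Z}$, then (\ref{saw}) has exactly one $N$-periodic solution. Let $\Theta\subset(\pi/2,\pi)$ be a compact interval of positive length. We say that $l$ is \emph{realized on} $\Theta$ if, for all $\theta\in\Theta$, we have $N\theta\notin2\pi\mathbb{Z}$ and the periodic solution satisfies $|u_n|<1/2$.

\medskip\noindent{\bf Lemma 1.} {\it Let $N=42$ and
\begin{equation}
l_0l_1\cdots l_{41}=2^5\,3^7\,2^9\,1^9\,0^7\,1^5, \label{seed}
\end{equation}
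where exponents denote repetition. Then $l$ has least period 42, is not reversible, and is realized on some interval $\Theta$.}

\medskip\noindent{\bf Proof.} There is one block of 3's in each period. It is preceded by five 2's and followed by nine. This proves the first two claims.

The sequence $m_n=l_n-l_{n-1}$ is even in $n$. Its nonzero values for $0\le n\le21$ are $m_0=m_5=1$ and $m_{12}=m_{21}=-1$. Take $2\cos\theta=-0.32$. Define an even 42-periodic sequence $y_n$ by the table below, which also lists the exact residuals
\[
g_n=y_{n+1}+y_{n-1}+0.32\,y_n-10^5m_n .
\]
Each residual can be checked with one multiplication.
\[
\begin{array}{rrr|rrr}
n&y_n&g_n&n&y_n&g_n\\ \hline
0&24358&0.56&11&-49436&-0.52\\
1&46103&-0.04&12&-4769&-0.08\\
2&-39111&0.48&13&-49038&-0.16\\
3&-33587&0.16&14&20461&-0.48\\
4&49859&-0.12&15&42490&-0.20\\
5&17632&0.24&16&-34058&-0.56\\
6&44499&-0.32&17&-31592&-0.44\\
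7&-31872&-0.04&18&44167&-0.56\\
8&-34300&0.00&19&17458&-0.44\\
9&42848&-0.64&20&-49754&-0.28\\
10&20588&0.16&21&-1537&0.16
\end{array}
\]
The left side of (\ref{saw}) is a symmetric operator on $\mathbb{R}^{42}$, with eigenvalues $2\cos(\pi j/21)+0.32$. Since $2\cos(11\pi/21)>-0.15$ and $2\cos(12\pi/21)<-0.44$, all eigenvalues exceed $0.12$ in modulus. As $|g_n|<1$, the exact solution obeys
\[
|u_n-10^{-5}y_n|\le\frac{\sqrt{42}\cdot10^{-5}}{0.12}<0.0006 .
\]
Hence $|u_n|<0.4992$. Invertibility and the strict inequalities persist for nearby $\theta$. $\square$

\subsection{Words attached to a fraction}

Fix a reduced fraction $p/q\in[0,1)$. On the sites $0,\dots,q-1$ consider the rotation $j\mapsto j+p \bmod q$. Give a step the letter $A$ if $j+p<q$, and $B$ otherwise. Words are written from right to left, like compositions of maps.

Let $Z_j$ be the word of the path from $0$ to its first visit to $j$, with $Z_0=1$. Let $W$ be the word of the full cycle of $q$ steps from $0$. Put $Z=Z_{q-1}$ if $q\ge2$, and $Z=W=A$ if $q=1$. The last step of $Z$ has the letter $A$. Changing it to $B$ gives the word
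\[
V=BA^{-1}Z .
\]

\medskip\noindent{\bf Lemma 2.} {\it In the free group on $A$ and $B$,
\begin{equation}
W^{-1}VWV^{-1}=A^{-1}BAB^{-1}. \label{comm}
\end{equation}
For each $0\le j\le q-2$ there is an $e\in\{0,1\}$ with
\begin{equation}
Z_{j+1}=Z_jW^{-e}V^{-1}W. \label{step}
\end{equation}
If $V$ has $q'$ letters, of which $p'$ are $B$, then $qp'-pq'=1$.}

\medskip\noindent{\bf Proof.} For $q=1$ we have $W=A$ and $V=B$, and the claims are immediate.

Let $q\ge2$, and follow the paths starting at $q-1$ and at $0$ together. Their first letters are $B$ and $A$, respectively. They then occupy adjacent sites $j,j+1$ and have equal letters until step $q$, when their letters are $A$ and $B$. Thus $W=BTA$ for some word $T$, while the cycle from $q-1$ has the word $ZWZ^{-1}=ATB$. Therefore
\[
VWV^{-1}=BTB\,AB^{-1}=WA^{-1}BAB^{-1},
\]
which is (\ref{comm}).

When the path from $0$ first reaches $j+1$, the path from $q-1$ is at $j$ and has the word $Z_{j+1}A^{-1}B$. Hence $Z_{j+1}A^{-1}BZ$ is the word of a path from $0$ to $j$ with fewer than $2q$ steps. It must be $Z_j$ or $Z_jW$. By (\ref{comm}),
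\[
A^{-1}BZ=A^{-1}BAB^{-1}V=W^{-1}VW,
\]
and (\ref{step}) follows.

Finally, the path of $Z$ ends at $q'p-(p'-1)q=q-1$. $\square$\medskip

The codes that we shall realize are repetitions of the words
\begin{equation}
w_k=VW^{k+l_{N-1}}\cdots VW^{k+l_1}\,VW^{k+l_0}. \label{wk}
\end{equation}

\medskip\noindent{\bf Lemma 3.} {\it Let $l$ be the sequence (\ref{seed}), and let $k\ge3$. Then $w_k$ is not a proper power, and is not a cyclic shift of its reversal. If it has $n$ letters, of which $b$ are $B$, then
\begin{equation}
qb-pn=N,\qquad Nqk\le n\le Nq(k+4). \label{count}
\end{equation}}

\noindent{\bf Proof.} We use two theorems of Nielsen on the free group of rank two \cite[section 3.5]{mks}. First, two elements form a basis if their commutator is conjugate to that of a basis. Second, an automorphism which acts trivially on the abelianization is inner.

By the first theorem and (\ref{comm}), the substitution $\Phi:A\mapsto W$, $B\mapsto V$ is an automorphism. We have $w_k=\Phi(v)$, where
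\[
v=BA^{k+l_{N-1}}\cdots BA^{k+l_0}.
\]
Positive words are conjugate exactly when they are cyclic shifts of each other. By Lemma 1, $v$ is neither a proper power nor conjugate to its reversal. In particular $w_k$ is not a proper power.

The reversal of a word $w$ is $\iota(w)^{-1}$, where the automorphism $\iota$ inverts both generators. By the second theorem, $\iota\Phi$ and $\Phi\iota$ differ by an inner automorphism. So if $w_k$ were conjugate to its reversal, the same would hold for $v$.

The relations (\ref{count}) follow from $qp'-pq'=1$, $q'\le q$ and $0\le l_n\le3$. $\square$

\subsection{Geometry near a rational rotation}

We now read the words as rotations, so that $V=PZ$. Put
\begin{equation}
\delta=q\omega-p\pi,\qquad \varepsilon=q\mu+|\delta| .
\end{equation}
In this subsection and the next we assume that
\begin{equation}
\delta\ge0,\qquad \delta\ge\mu\ \text{ if } q=1,\qquad \varepsilon\le\eta, \label{hyp}
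\end{equation}
where $\eta$ is a small constant. All implied constants depend at most on $l$ and $\Theta$. In particular, they are independent of $p$, $q$, $\mu$ and $\omega$.

\medskip\noindent{\bf Lemma 4.} {\it We have $Z_j=R_3(\pi j/q)+O(\varepsilon)$ and $V=R_3(-\pi/q)+O(\varepsilon)$. The rotation $W$ turns through an angle $\nu\asymp\varepsilon$ about a unit vector $c$, where
\begin{equation}
\nu c=\big(\mu,\,-\mu\cot(\pi/2q),\,\delta\big)+O(\varepsilon^2). \label{axis}
\end{equation}
The first component $\sigma=c_1$ satisfies
\begin{equation}
\sigma=\frac{\mu}{\nu}\big(1+O(\varepsilon)\big),\qquad \sigma^2\le\tfrac12+O(\varepsilon). \label{sigma}
\end{equation}
Moreover, the following identities are exact:
\begin{equation}
VWV^{-1}=WR_1(-2\mu),\qquad Vc=R_1(\mu)Mc. \label{exact}
\end{equation}}

\noindent{\bf Proof.} Along a path of $t\le q$ steps from $0$ to $j$, the angles of the factors $R_3$ add up to $\pi j/q+t\delta/q$. The factors $R_1$ have total angle at most $q\mu$. This gives the estimates for $Z_j$ and $V$.

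Move all factors $R_3$ in $W$ to the left. Then $W$ is $R_3(\delta)$ times a product of $q$ rotations through $\mu$. Their axes are $R_3(-\pi j/q)e_1+O(\varepsilon)$, one for each site $j$. The rotation vector of a product of small rotations is the sum of their rotation vectors, up to the square of the total angle. Summing over $j$ gives (\ref{axis}). The main term there has length
\[
\big(\delta^2+\mu^2/\sin^2(\pi/2q)\big)^{1/2}.
\]
This is comparable to $\varepsilon$, and is at least $\sqrt2\,\mu$ by (\ref{hyp}).

As rotations, $A^{-1}BAB^{-1}=A^{-1}PAP=R_1(-2\mu)$. So (\ref{comm}) gives the first identity in (\ref{exact}).

Put $W_0=WR_1(-\mu)$, and let $(a_0,\mathbf a)$ be its unit quaternion, with $a_0$ close to 1. The rotations $W_0R_1(\pm\mu)$ are $W$ and $VWV^{-1}$. Both turn through $\nu$, and their axes are $c$ and $Vc$. Their scalar parts $a_0\cos(\mu/2)\mp a_1\sin(\mu/2)$ must therefore agree, so $a_1=0$. Multiplying out the quaternions now gives
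\begin{align*}
\cos(\nu/2)&=a_0\cos(\mu/2),\\
\sin(\nu/2)\,c&=a_0\sin(\mu/2)\,e_1+R_1(-\mu/2)\mathbf a,\\
\sin(\nu/2)\,Vc&=-a_0\sin(\mu/2)\,e_1+R_1(\mu/2)\mathbf a .
\end{align*}
Hence $Vc=R_1(\mu)Mc$ and $\sigma=\tan(\mu/2)\cot(\nu/2)$. The latter implies (\ref{sigma}). $\square$\medskip

Note that $\mu\asymp\varepsilon\sigma$. We say that $G$ \emph{follows} a word from $X\in H$ if all successive images of $X$ under its letters lie in $H$. The next lemma reduces the up to $q$ conditions for following $V$ or $W$ to at most two.

\medskip\noindent{\bf Lemma 5.} {\it Let $X\in H$ have angular distance $d\le\pi/2$ from $c$, with $\sin d\le3\sigma/2$. If $(VX)_1>0$, then $G$ follows $V$ from $X$. If $(VX)_1<0$ and $(WX)_1>0$, then $G$ follows $W$ from $X$.}

\medskip\noindent{\bf Proof.} Since $(ZX)_1=-(VX)_1$, it suffices to show that $Z_jX\in H$ for $1\le j\le q-2$. We may assume $q\ge3$.

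Put $h_j=(Z_jc)_1/\sigma$. By (\ref{exact}), $h_0=h_{q-1}=1$ and $c-Vc=2\sigma(e_1+O(\varepsilon))$. Using (\ref{step}), $Wc=c$ and Lemma 4, we find
\[
Z_{j+1}c-Z_jc=Z_jW^{-e}V^{-1}(c-Vc)
=2\sigma\big(R_3(\pi(j+1)/q)e_1+O(\varepsilon)\big).
\]
Thus $h_{j+1}-h_j=2\cos(\pi(j+1)/q)+O(\varepsilon)$. Let $j'=\min(j,q-1-j)$. Summing from the nearer end gives
\[
h_j=\frac{\sin\big((2j'+1)\pi/2q\big)}{\sin(\pi/2q)}+O(\varepsilon j').
\]
The quotient is at least $2(2j'+1)/\pi\ge j'$. For $j'\ge1$ it is also at least $1+2\cos(\pi/q)\ge2$. Hence $h_j\ge2-O(\varepsilon)>3/2$. The distance from $Z_jc$ to $D$ therefore exceeds $d$, and $Z_jX\in H$. $\square$

\subsection{From the sawtooth map to the sphere}

\noindent{\bf Proposition.} {\it Let $l$ be realized on $\Theta$. There are $\eta,\kappa>0$ such that, under (\ref{hyp}), at least $\kappa/\varepsilon$ integers $k\in[\kappa/\varepsilon,\,1/(\kappa\varepsilon)]$ have the following property. The rotation $w_k$ has a fixed point from whose $\kappa\mu$-neighborhood $G$ follows $w_k$. After each block $V$ or $W$, the orbit of this fixed point is within $O(\mu/\varepsilon)$ of $c$.}

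\medskip\noindent{\bf Proof.} \emph{Step 1: the choice of $k$.} Write $\sigma=\sin r$, so that $r$ is the distance from $c$ to $D$. Use polar coordinates $(\rho,\varphi)$ about $c$. The angle $\varphi$ increases in the direction of $W$, and $\varphi=0$ points to the nearest point of $D$.

Put $\mathbf m=-V^{-1}e_1$. By (\ref{exact}), $c\cdot\mathbf m=\sigma=c\cdot e_1$. So $\mathbf m$ is obtained from $e_1$ by a rotation about $c$, through an angle $\chi\in[0,2\pi)$. For $r<\rho<\pi/2$, define $\gamma\in(0,\pi/2)$ by $\cos\gamma=\tan r/\tan\rho$. A point $X$ with coordinates $(\rho,\varphi)$ then satisfies
\begin{equation}
\begin{split}
X\cdot e_1&=\sin\rho\cos r\,(\cos\gamma-\cos\varphi),\\
-(VX)_1=X\cdot\mathbf m&=\sin\rho\cos r\,(\cos\gamma-\cos(\varphi-\chi)).
\end{split}\label{walls}
\end{equation}

We claim that
\begin{equation}
\pi-O(\varepsilon)\le\chi\le2\pi-\nu. \label{chi}
\end{equation}
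If $q=1$, then $\mathbf m=W^{-1}e_1$ and $\chi=2\pi-\nu$. If $q\ge2$, Lemma 4 gives $\mathbf m=-R_3(\pi/q)e_1+O(\varepsilon)$ and $c_3\ge-O(\varepsilon)$. Consequently
\begin{align*}
\cos^2r\cos\chi&=e_1\cdot\mathbf m-\sigma^2=-\cos(\pi/q)-\sigma^2+O(\varepsilon)\le O(\varepsilon),\\
\cos^2r\sin\chi&=c\cdot(e_1\times\mathbf m)=-c_3\sin(\pi/q)+O(\varepsilon)\le O(\varepsilon).
\end{align*}
Since $\cos^2r\ge1/2-O(\varepsilon)$, the angle $\chi$ is within $O(\varepsilon)$ of $[\pi,3\pi/2]$. This proves (\ref{chi}).

For $\theta\in\Theta$ choose $\rho$ by
\begin{equation}
\sin\rho=\frac{\sigma}{\sin(\theta/2)},\qquad\text{so that}\qquad \sin\gamma=\frac{\cos(\theta/2)}{\cos r}. \label{rho}
\end{equation}
Recall that $\Theta$ is compact in $(\pi/2,\pi)$ and that $\sigma^2\le1/2+O(\varepsilon)$. It follows that $\sin\rho\le\sqrt2\,\sigma$, that $\rho$ is bounded away from $\pi/2$, and that $\gamma$ is bounded away from $0$ and $\pi/2$.

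By (\ref{chi}), the function $\chi-2\gamma$ of $\theta$ lies between a positive constant and $2\pi$. Its derivative is $\sin(\theta/2)/(\cos r\cos\gamma)\ge1/\sqrt2$. So for $\gtrsim1/\varepsilon$ integers $k$, all comparable to $1/\varepsilon$, there is a $\theta\in\Theta$ with
\begin{equation}
k\nu=\chi-2\gamma. \label{k}
\end{equation}
Fix such a pair $k,\theta$, with the corresponding $\rho$ and $\gamma$.

\medskip\emph{Step 2: the rescaled return map.} Let $X_*$ have coordinates $(\rho,\gamma)$. It is the point where the circle of radius $\rho$ about $c$ enters $H$. Put $\mathbf b=e_1\times X_*$. In the orthonormal frame $e_1,X_*,\mathbf b$, equation (\ref{rho}) gives
\begin{equation}
\begin{split}
c\times X_*&=\sin\rho\,\big(\cos(\theta/2)\,e_1+\sin(\theta/2)\,\mathbf b\big),\\
Mc\times X_*&=\sin\rho\,\big(\cos(\theta/2)\,e_1-\sin(\theta/2)\,\mathbf b\big).
\end{split}\label{vel}
\end{equation}
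In particular, the circle of radius $\rho$ about $Mc$ also enters $H$ at $X_*$.

By (\ref{walls}) and (\ref{k}), the circle about $c$ leaves the hemisphere $X\cdot\mathbf m>0$ at $W^kX_*$. Put $U=VW^k$. Then $UX_*$ is the point where the circle of radius $\rho$ about $Vc=R_1(\mu)Mc$ enters $H$. That is,
\[
UX_*=R_1(\mu)X_* .
\]
The rotation $R_1(-\mu)U$ therefore fixes $X_*$. It takes $c$ to $Mc$, so it takes the first vector in (\ref{vel}) to the second.

Near $X_*$ we use the complex coordinate $\zeta=(X\cdot e_1+iX\cdot\mathbf b)/\mu$. In it, $R_1(-\mu)U$ is multiplication by $e^{-i\theta}$. On bounded sets of $\zeta$, the rotation $R_1(\mu)$ is $\zeta\mapsto\zeta+i+O(\varepsilon)$. On the same sets,
\[
WX-X=\nu\,c\times X+O(\nu^2\sigma)=\nu\,c\times X_*+O(\varepsilon\mu).
\]
By (\ref{sigma}), (\ref{rho}) and (\ref{vel}), $W^{\pm1}$ therefore acts as
\[
\zeta\mapsto\zeta\pm\tau+O(\varepsilon),\qquad \tau=\frac{e^{i\theta/2}}{\sin(\theta/2)}=h+i,\qquad h=\cot(\theta/2).
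\]
Up to $O(\varepsilon)$, the block $VW^{k+l_n}=UW^{l_n}$ is thus the $n$th step of the recursion
\begin{equation}
\zeta_{n+1}=e^{-i\theta}(\zeta_n+l_n\tau)+i. \label{limit}
\end{equation}

As $|1-e^{-iN\theta}|$ is bounded below on $\Theta$, this recursion has a unique $N$-periodic solution $\zeta_n$, which is uniformly bounded. Since $e^{-i\theta}\tau=\bar\tau$, it satisfies
\[
\zeta_{n+1}+\zeta_{n-1}-2\cos\theta\,\zeta_n=l_n\bar\tau-l_{n-1}\tau+i-ie^{i\theta}.
\]
Write $\re\zeta_n=h(u_n+\frac12)$ and take real parts. Because $h(1-\cos\theta)=\sin\theta$, the result is exactly (\ref{saw}). Hence $0<\re\zeta_n<h$, with a margin that is uniform on $\Theta$.

On the closed unit disc about $\zeta_0$, the rotation $w_k$ has the form
\[
\zeta\mapsto\zeta_0+e^{-iN\theta}(\zeta-\zeta_0)+\mathcal E(\zeta),
\]
where $\mathcal E$ is continuous and $O(\varepsilon)$. Apply Brouwer's theorem to $\zeta\mapsto\zeta_0+\mathcal E(\zeta)/(1-e^{-iN\theta})$. We obtain a fixed point of $w_k$ with $\zeta=\zeta_0+O(\varepsilon)$.

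Let $X^0$ be any point within $\kappa\mu$ of this fixed point, and put $X^{n+1}=VW^{k+l_n}X^n$. The coordinate of $X^n$ is $\zeta_n+O(\kappa+\varepsilon)$. For small $\kappa$ and $\eta$ we conclude that
\begin{equation}
(X^n)_1>0>(W^{-1}X^n)_1,\qquad 0\le n\le N. \label{strip}
\end{equation}

\medskip\emph{Step 3: $G$ follows the word.} Fix $n<N$ and write $k_n=k+l_n$. The point $X^n$ is within $O(\mu)=O(\varepsilon\sigma)$ of $X_*$. So its polar coordinates are $\rho'=\rho(1+O(\varepsilon))$ and $\varphi'=\gamma+O(\varepsilon)$. The angle in (\ref{walls}) belonging to $\rho'$ is $\gamma'=\gamma+O(\varepsilon)$. The points $W^jX^n$ have coordinates $(\rho',\varphi'+j\nu)$, and they satisfy the distance hypothesis of Lemma 5.

By (\ref{exact}),
\[
VW^{k_n-1}X^n=VW^{-1}V^{-1}X^{n+1}=R_1(2\mu)W^{-1}X^{n+1}.
\]
The first component of this vector is negative by (\ref{strip}). Also $X^n\in H$, and $\varphi'+(k_n-1)\nu=\chi-\gamma+O(\varepsilon)$ by (\ref{k}). Since $\gamma$ is bounded away from $0$, equations (\ref{walls}) turn these two sign conditions into
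\[
\varphi'>\gamma',\qquad \varphi'+(k_n-1)\nu<\chi-\gamma'.
\]
Together with $\chi\le2\pi-\nu$, these give
\begin{align*}
\gamma'&<\varphi'+j\nu<2\pi-\gamma' &&(0\le j\le k_n),\\
\chi-2\pi+\gamma'&<\varphi'+j\nu<\chi-\gamma' &&(0\le j<k_n).
\end{align*}
By (\ref{walls}), this means that $W^jX^n\in H$ for $0\le j\le k_n$, and that $(VW^jX^n)_1<0$ for $0\le j<k_n$. Finally, $VW^{k_n}X^n=X^{n+1}\in H$.

Lemma 5 now shows that, from $X^n$, the map $G$ follows $W$ a total of $k_n$ times and then follows $V$. The last claim of the Proposition holds because $\rho'=O(\sigma)=O(\mu/\varepsilon)$. $\square$

\subsection{Proof of Theorem 1}

Apply the Proposition to the sequence of Lemma 1. We take $\eta\le1$ small enough that always $k\ge3$.

The disc given by the Proposition is mapped onto itself by $w_k$, so all its points have the periodic code $w_k$. By Lemma 3, its center has least period $n=|w_k|$ under $G$, and its code is not reversible. The $n$ images of the disc are disjoint, since their codes are different shifts.

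Fractions $p/q\in(0,1]$ with $\delta<0$ may also be used. Indeed, conjugation by $R_1(\pi)$ replaces $\omega$ by $\pi-\omega$ and interchanges the two letters. It thereby replaces $p$ by $q-p$ and $\delta$ by $-\delta$. For the resulting codes, (\ref{count}) holds with $qb-pn=-N$.

All these codes are distinct, even up to shifts. For one fraction, different values of $k$ give different periods. If different fractions $p/q$ and $\tilde p/\tilde q$ gave the same code, then (\ref{count}) and $k\ge3$ would imply
\[
n\le n\,|p\tilde q-\tilde pq|=|\tilde q(pn-qb)-q(\tilde pn-\tilde qb)|\le N(q+\tilde q)\le\tfrac23n,
\]
which is impossible.

It remains to find enough fractions. Put $\eta_1=\eta/4$, $\mu_0=\eta^2/(16\pi)$ and $Q=\lfloor\eta_1/\mu\rfloor$. Then $Q\ge\eta_1/(2\mu)$ and $Q\ge2$. By (\ref{region}), the interval
\[
\mathcal I=\Big[\frac{\omega-\mu}{\pi},\frac{\omega+\mu}{\pi}\Big]
\]
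lies in $[0,1]$. Let $\mathcal F$ be the set of reduced fractions $p/q\in[0,1]$ with $q\le Q$ which lie within $1/(qQ)$ of $\mathcal I$. By Dirichlet's theorem, the intervals of radius $1/(qQ)$ about these fractions cover $\mathcal I$. Comparing lengths gives
\begin{equation}
\sum_{\mathcal F}\frac1q\ge\frac{Q\mu}{\pi}\ge\frac{\eta_1}{2\pi}. \label{sum}
\end{equation}

Every fraction in $\mathcal F$ has $|\delta|\le q\mu+\pi/Q$, and so
\[
q\mu\le\varepsilon\le2q\mu+2\pi\mu/\eta_1 .
\]
Thus $\varepsilon\le\eta$ and $\varepsilon\asymp q\mu$. If $q=1$, then $|\delta|\ge\mu$ by (\ref{region}). The Proposition therefore applies to every fraction in $\mathcal F$. It supplies $\gtrsim1/(q\mu)$ orbits, whose periods are $n\asymp qk\asymp1/\mu$. By (\ref{sum}), there are $\gtrsim1/\mu$ orbits in all.

Each of them lifts to one or two orbits of $F$, of period $2n$ or $n$, with the same code. We have thus found $\gtrsim\mu^{-2}$ disjoint discs of radius $\kappa\mu$ inside asymmetric islands. Their total area is bounded below by an absolute constant. $\square$

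\subsection{Proof of Theorem 2 and the Corollary}

Fix an irrational $\alpha=\omega/\pi$, and a fraction $p/q\in[0,1)$ with $0<\delta\le\eta/2$. For all small $\mu$ the Proposition applies, with $\delta\le\varepsilon\le2\delta$. Only finitely many $k$ are possible. So along some sequence $\mu\to0$, the Proposition supplies the same set of values of $k$.

Each letter changes the distance of a point from $e_3$ by at most $\mu$. In particular,
\[
2\sin(\nu/2)\,|c\times e_3|=|We_3-e_3|\le q\mu .
\]
As $c_3>0$ by (\ref{axis}), it follows that $|c-e_3|=O(q\mu/\delta)$. By the last claim of the Proposition, the periodic orbits and their discs lie within $O(q\mu/\delta)$ of $e_3$.

In the coordinate $z=(J_1+iJ_2)/\mu$ near $e_3$, the letters $A$ and $B$ converge, uniformly on bounded sets, to $z\mapsto\pm e^{i\omega}(z-i)$. Pass to a subsequence along which the periodic points converge. The limiting open discs have radius $\kappa$, lie in $\re z>0$, and are permuted cyclically according to $w_k$. They therefore lie in asymmetric islands of $f$.

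There are $\gtrsim1/\delta$ values of $k$, and each gives $\gtrsim q/\delta$ discs. So the fraction contributes an area $\gtrsim q/\delta^2$, inside a region $|z|\le Cq/\delta$ with $C$ absolute. As before, different fractions contribute disjoint discs.

Now let $L$ be large and put $Q=\lfloor\eta L/(5\pi)\rfloor$. Consider the reduced fractions with $q\le Q$ which lie within $1/(qQ)$ of $[\alpha-2/L,\alpha-1/L]$. Dirichlet's theorem gives $\sum1/q\ge Q/(2L)\gtrsim1$.

As $L\to\infty$ these fractions tend to the irrational number $\alpha$, so their least denominator tends to infinity. For large $L$ we therefore have $1/(qQ)\le1/(2L)$, and hence
\[
\frac{\pi q}{2L}\le\delta\le\frac{5\pi q}{2L}\le\frac\eta2 .
\]
The resulting discs lie in $|z|\le CL$. Their total area is $\gtrsim\sum q/\delta^2\gtrsim L^2\sum1/q\gtrsim L^2$. The implied constants are absolute, and Theorem 2 follows. $\square$

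\medskip For the Corollary, use the coordinate $z=(J_1-iJ_2)/\mu$ on the hyperboloid. As $(\mu,\omega)\to(0,\omega_0)$, the two branches of the hyperbolic map converge, uniformly on bounded sets, to $z\mapsto e^{-i\omega_0}(z\mp i)$. Theorem 2 provides $m$ asymmetric orbits of this limit map, with distinct codes. Along an orbit of period $n$, the branches compose to a rotation through $-n\omega_0\notin2\pi\mathbb{Z}$. The fixed point argument of Step 2 shows that the orbit persists. It stays away from the discontinuity, and so keeps its code. $\square$

\section{Conclusion}\label{sectionIV}

We have shown that the three maps of \cite{shm} possess asymmetric stable periodic orbits. They occur on open sets of parameters on the sphere and the hyperbolic plane, and at every irrational angle on the plane. The source of the asymmetry can be read from (\ref{seed}). That sequence satisfies $l_{-1-n}=3-l_n$, which is a reversing symmetry of the limit equation (\ref{saw}). It exchanges long and short passages along an arc, whereas a reversing symmetry of $F$ must preserve their lengths.

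Two consequences concern the numerical method of \cite{scott}. In the region (\ref{region}), the radius of the largest disc missed by the symmetric islands found so far cannot tend to zero. Also, the area left by those islands exceeds the area of the unstable set (the closure of all images and preimages of $D$) by at least $a$. A search along symmetry lines thus cannot, by itself, confirm the packing or measure its residual set there.

We have not computed $\mu_0$ or $a$, and the construction gives only small values. Theorem 1 does not reach the particular parameter $\mu=\omega=\pi(\sqrt5-1)$ of the computations in \cite{scott}. Nor does it decide Conjectures 2 and 3 of that paper, which state that the unstable set has empty interior and positive measure. In view of Theorem 2, it is natural to ask whether the spherical map has infinitely many asymmetric orbits for almost all parameters.

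\end{document}
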